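# Schrödinger semigroups on Morrey spaces from one pointwise estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cholewa and Rodríguez-Bernal proved that $u_t+A_0^\mu u=Vu$, with a subcritical Morrey potential $V$, defines a smoothing semigroup on part of the Morrey scale, and that this semigroup is analytic on a smaller part. We give a short proof. A single geometric series bounds the solution pointwise, in complex time, by a convolution of the initial datum, and the theorem follows from this bound. The proof gives existence, smoothing and analyticity on the whole Morrey scale, including Morrey measures.

## 1. The theorem and earlier work

### Setting

Let $A_0=\sum_{|\beta|=2m}a_\beta(-i\partial)^\beta$ on $\mathbb R^N$ have constant real coefficients, with symbol $a(\xi)>0$ for $\xi\neq0$. Let $0<\mu\le1$ and $\alpha=2m\mu$. The free semigroup is

$$
S(z)f=k_z*f,\qquad k_z(x)=(2\pi)^{-N}\int e^{ix\cdot\xi-za(\xi)^\mu}\,d\xi,\qquad \operatorname{Re}z>0 .
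$$

As in [1], $-A_0^\mu$ is realized on each space as the generator of $S$. Semigroups need not be strongly continuous at $0$, and generators need not be densely defined. All spaces are complex.

Write $\langle h\rangle_B$ for the mean of $h$ over a ball $B$. For $1\le p<\infty$ and $0<\ell\le N$, the Morrey space $M^{p,\ell}$ has the norm

$$
\|f\|_{p,\ell}=\sup_{x,R}\,R^{\ell/p}\langle|f|^p\rangle_{B(x,R)}^{1/p}.
$$

This is a constant multiple of the norm in [1]. Put $M^{\infty,\ell}=L^\infty$. The space $\mathcal M^\ell$ of Morrey measures is defined by the same formula, with $p=1$ and $\langle|f|\rangle_B=|f|(B)/|B|$.

Throughout, $X$ is either $M^{p,\ell}$ or $\mathcal M^\ell$, with $p=1$ in the second case. A *target* of $X$ is a space $Y=M^{q,s}$ with

$$
1\le q\le\infty,\qquad 0<s\le\ell,\qquad d:=\frac1\alpha\Big(\frac\ell p-\frac sq\Big)\ge0 .
$$

Both $L^\infty$ and $M^{p,\ell}$ are targets. The latter has $d=0$ and is contained isometrically in $X$.

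**Theorem.** *Let $V\in M^{p_0,\ell_0}$, where $1\le p_0\le\infty$, $0<\ell_0\le N$ and $\kappa:=\ell_0/(\alpha p_0)<1$. Write $\|V\|=\|V\|_{p_0,\ell_0}$. There are constants $c,C$, depending only on $N,A_0,\mu,\kappa$, such that the following holds with $\omega=c\|V\|^{1/(1-\kappa)}$, for all $1\le p\le\infty$ and $0<\ell\le N$.*

**(i)** *There is a semigroup $T(t)$ on $X$, given by a formula independent of $X$, such that $u(t)=T(t)f$ satisfies*

$$
u(t)=S(t)f+\int_0^tS(t-\tau)Vu(\tau)\,d\tau,\qquad t>0. \tag{1}
$$

*The integral is a Bochner integral in every target. Moreover,*

$$
\|T(t)\|_{\mathcal L(X)}\le Ce^{\omega t},\qquad \|T(t)-S(t)\|_{\mathcal L(X)}\le C\|V\|\,t^{1-\kappa}e^{\omega t}.
$$

**(ii)** *For every target $Y$ we have $\|T(t)\|_{\mathcal L(X,Y)}\le Ce^{\omega t}t^{-d}$, and $T:(0,\infty)\to\mathcal L(X,Y)$ is analytic. In particular, $(t,f)\mapsto T(t)f$ is continuous from $(0,\infty)\times X$ to $Y$.*

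**(iii)** *$T$ is an analytic semigroup on $X$ with a sectorial generator $-L$.*

**(iv)** *If $p\le p_0$ and $\ell_0/p_0\le\ell/p$, then $D(L)=D(A_0^\mu)$ and $L=A_0^\mu-V$. Hence $u_t+A_0^\mu u=Vu$ in $X$ for $t>0$.*

### What was known

The main result of Cholewa and Rodríguez-Bernal [1, Theorem 7.2] is this theorem with the following restrictions.

- All parts assume $\ell\le\ell_0$.
- The formula for $\omega$ requires $p\ge p_0'$, where $p_0'$ is the conjugate exponent. In (ii), $q\ge p_0'$ also suffices.
- Part (i) states $\|T(t)f-S(t)f\|_X\to0$ without a rate, and (ii) states joint continuity in place of analyticity.
- Part (iii) is for $X=M^{p,\ell}$. It requires either $p\ge p_0'$ or the hypotheses of (iv), and it excludes $p=\mu=1$.
- Part (iv) requires $p>1$.

The two semigroups are the same. Indeed, [1] defines $u$ as the unique solution of (1) with $t^d\|u(t)\|_Y$ bounded on bounded intervals, for a suitable target $Y$. By (i) and (ii), $T(t)f$ is such a solution.

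The proof in [1] is the only one I know of, and the sequel [3] quotes the result with the same restriction $\ell\le\ell_0$. That proof starts from the free Morrey theory of [2] and develops a perturbation theory for abstract scales of Banach spaces. It then applies this theory through a ten-step selection of exponents, which ends in a bootstrap. Two separate resolvent arguments give analyticity.

There is also a literature on heat kernels with Kato class potentials. The "3P inequality" (5) below is due, for stable densities, to Bogdan and Jakubowski [4]. It was applied to Schrödinger perturbation series in [5]. Higher-order kernel bounds appear in [6, 7], and Zhao and Zheng [8] treat complex time. For $A_0=(-\Delta)^m$ and real $V$, the kernel form of our bound (8), without the formula for $\omega$, is already found in [7, 8]. These works concern kernels and Lebesgue spaces.

### What is new

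I claim no novelty for the 3P method. The contribution is a short, complete proof of the Morrey theorem by this method, together with the removal of the restrictions listed above.

The difficulty in [1] is to find a Morrey space that contains $Vu$ and from which $S$ maps back to the right space. We estimate $S(t-\tau)Vu(\tau)$ pointwise and take a Morrey norm only at the end. No auxiliary exponents or bootstrap are needed, and one series gives existence, smoothing and analyticity together. We also need no perturbed kernel, Kato class theory or quadratic forms.

No estimate from [1]–[8] is assumed. Beyond elementary analysis, we use only the following textbook fact.

**Fact** ([10, Propositions 2.1.9 and 2.1.1, Lemma 2.1.6]). *Let $X$ be a Banach space and let $T:(0,\infty)\to\mathcal L(X)$ be differentiable. Suppose that $T(t+\tau)=T(t)T(\tau)$, that $\|T(t)\|+\|tT'(t)\|\le Me^{bt}$ for some $M,b$, and that $T(1)$ is injective. Then $T(t)=e^{-tL}$ is an analytic semigroup with a unique sectorial generator $-L$. Moreover, $T(t)X\subset D(L)$, $T'(t)=-LT(t)$, and $(\lambda+L)^{-1}=\int_0^\infty e^{-\lambda t}T(t)\,dt$ for large $\lambda$.*

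## 2. The majorant

Let $\Sigma=\{z\ne0:|\arg z|<\pi/4\}$. For $t>0$ put

$$
g_t(x)=\min\{t^{-N/\alpha},\ t|x|^{-N-\alpha}\}=t\max\{t^{1/\alpha},|x|\}^{-N-\alpha},\qquad G_tf=g_t*|f| .
$$

The integral $\int g_t$ is finite and independent of $t$. Directly from the definition,

$$
g_{t'}(x')\le Cg_t(x)\qquad\text{if } t/2\le t'\le2t\ \text{ and }\ |x-x'|\le t^{1/\alpha}. \tag{2}
$$

The first two lemmas are of a standard kind; compare [8] for the first and [9, 2] for the second.

**Lemma 1.** *$|k_z|\le Cg_{|z|}$ for $z\in\Sigma$.*

*Proof.* By scaling, assume $|z|=1$. Since $\operatorname{Re}z\,a(\xi)^\mu\ge c|\xi|^\alpha$, we have $|k_z|\le C$.

The function $F=e^{-za^\mu}-1$ satisfies $|\partial^\beta F(\xi)|\le C_\beta|\xi|^{\alpha-|\beta|}$ for all $\beta$ and $\xi\neq 0$. For $\beta=0$ this follows from $|F|\le a^\mu$. For $\beta\ne0$, the chain rule and the homogeneity of $a^\mu$ bound the derivative by $C_\beta\sum_{j=1}^{|\beta|}|\xi|^{j\alpha-|\beta|}e^{-c|\xi|^\alpha}$, which suffices.

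Fix an integer $n>N+\alpha$. Given $x\ne0$, let $\eta=\pi x/|x|^2$ and $\Delta_\eta F=F(\cdot+\eta)-F$. Translation by $\eta$ changes the sign of $e^{ix\cdot\xi}$, and $\Delta_\eta$ annihilates constants. Therefore

$$
2^n(2\pi)^N|k_z(x)|=\Big|\int e^{ix\cdot\xi}\Delta_\eta^nF\,d\xi\Big|
\le C\int_{|\xi|\le2n|\eta|}|\eta|^\alpha\,d\xi+C\int_{|\xi|>2n|\eta|}|\eta|^n|\xi|^{\alpha-n}\,d\xi .
$$

The right side is a constant times $|x|^{-N-\alpha}$. ∎

**Lemma 2.** *$\|G_tf\|_Y\le Ct^{-d}\|f\|_X$ for every target $Y$.*

*Proof.* Let $\|f\|_X=1$ and $r=t^{1/\alpha}$. We have $g_t(x)=(N+\alpha)\,t\int_r^\infty\mathbf 1_{|x|<R}\,R^{-N-\alpha-1}dR$. Also $\langle|f|\rangle_{B(x,R)}\le R^{-\ell/p}$ by Hölder's inequality. So for every $x$,

$$
G_tf(x)=Ct\int_r^\infty\langle|f|\rangle_{B(x,R)}\,\frac{dR}{R^{\alpha+1}}\le Cr^{-\ell/p}. \tag{3}
$$

This settles $q=\infty$, which is the only case if $p=\infty$.

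Now let $p,q<\infty$. Translation invariance and Minkowski's inequality (Tonelli's theorem for measures) give $\|G_tf\|_{p,\ell}\le\int g_t\le C$. Hence $\phi=C^{-1}r^{\ell/p}G_tf$ satisfies $0\le\phi\le1$, and $\langle\phi^p\rangle_B\le(r/R)^\ell$ on balls of radius $R$. Put $\nu=\max\{p,q\}$. The definition of a target gives $s/q\le\ell/\nu$, so

$$
\langle\phi^q\rangle_B^{1/q}\le\langle\phi^\nu\rangle_B^{1/\nu}\le\langle\phi^p\rangle_B^{1/\nu}\le\min\{1,r/R\}^{\ell/\nu}\le(r/R)^{s/q}.
$$

Thus $\|\phi\|_Y\le r^{s/q}$, which is the claim. ∎

**Lemma 3.** *For $\sigma,\tau>0$ and $f\in X$, at every point,*

$$
G_\sigma(VG_\tau f)\le C\|V\|\,(\sigma^{-\kappa}+\tau^{-\kappa})\,G_{\sigma+\tau}f. \tag{4}
$$

*Proof.* One of $\sigma,\tau$ is at least $(\sigma+\tau)/2$, and one of $|x-w|,|w-y|$ is at least $|x-y|/2$. So $\min\{g_\sigma(x-w),g_\tau(w-y)\}$ is bounded both by $C(\sigma+\tau)^{-N/\alpha}$ and by $C(\sigma+\tau)|x-y|^{-N-\alpha}$. A product of two positive numbers is at most their minimum times their sum. Hence

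$$
g_\sigma(x-w)\,g_\tau(w-y)\le Cg_{\sigma+\tau}(x-y)\,\big(g_\sigma(x-w)+g_\tau(w-y)\big). \tag{5}
$$

Integrate against $|V(w)|\,dw$ and use $G_tV\le C\|V\|t^{-\kappa}$, which is (3) applied to $V$. Then integrate against $|f|(dy)$. ∎

## 3. Proof of the theorem

### Step 1. The pointwise estimate

For a Borel function $u(z,x)$ on $\Sigma\times\mathbb R^N$, define, pointwise in $x$,

$$
Ku(z)=z\int_0^1S\big((1-\theta)z\big)Vu(\theta z)\,d\theta .
$$

Given $f\in X$ and $\omega\ge0$, let $[u]_f$ be the least $M\in[0,\infty]$ such that $|u(z)|\le Me^{\omega|z|}G_{|z|}f$ everywhere.

Suppose $[u]_f\le1$, and put $t=|z|$. By Lemmas 1 and 3, the integral defining $Ku$ converges absolutely in time and space, and

$$
|Ku(z)|\le C\|V\|\,e^{\omega t}G_tf\int_0^te^{-\omega(t-\tau)}\big((t-\tau)^{-\kappa}+\tau^{-\kappa}\big)\,d\tau .
$$

Let $\delta=\min\{t,1/\omega\}$. We have $\sigma^{-\kappa}\le\delta^{-\kappa}+\sigma^{-\kappa}\mathbf 1_{\sigma<\delta}$ and $\int_0^te^{-\omega(t-\tau)}d\tau\le\delta$. So the last displayed integral is at most $4\delta^{1-\kappa}/(1-\kappa)$, and

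$$
|Ku(z)|\le C_1\|V\|\min\{t,1/\omega\}^{1-\kappa}\,e^{\omega t}G_tf . \tag{6}
$$

Choose $\omega=(2C_1\|V\|)^{1/(1-\kappa)}$. Then

$$
[Ku]_f\le\tfrac12[u]_f . \tag{7}
$$

(If $V=0$, then $K=0$.) These estimates use $u$ only on the segment from $0$ to $z$, so they also hold for functions defined only for positive times.

Lemma 1 gives $[Sf]_f\le C$, where $Sf$ denotes $(z,x)\mapsto S(z)f(x)$. Set $T(0)=I$ and

$$
T(z)f=\sum_{j\ge0}(K^jSf)(z),\qquad z\in\Sigma .
$$

By (7) the series converges. Its sum $u$ is linear in $f$ and solves $u=Sf+Ku$, so (1) holds pointwise. By (7) and (6),

$$
\boxed{\,|T(z)f|\le Ce^{\omega|z|}G_{|z|}f\,},\qquad |T(z)f-S(z)f|\le C\|V\||z|^{1-\kappa}e^{\omega|z|}G_{|z|}f . \tag{8}
$$

Lemma 2 now gives all the norm estimates in (i) and (ii).

### Step 2. Holomorphy

By Lemma 1, (2) and dominated convergence, $S(z)f(x)$ is holomorphic in $z$ for each $x$. The operator $K$ preserves this property when $[u]_f<\infty$. Indeed, for $t/2\le|z|\le2t$, (2) bounds its integrand by a fixed multiple of

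$$
g_{(1-\theta)t}(x-y)\,|V(y)|\,G_{\theta t}f(y),
$$

which is integrable in $(\theta,y)$ by (4). The series converges locally uniformly in $z$, so $T(z)f(x)$ is holomorphic for each $x$.

To pass to norms, we use the following observation. Suppose a Borel function $v(z,x)$ is holomorphic in $|z-z_0|<\varepsilon$ for each $x$, and $|v(z,x)|\le H(x)$ with $H\in Y$. By Cauchy's inequalities its Taylor coefficients satisfy $|c_j(x)|\le\varepsilon^{-j}H(x)$. Hence $\|c_j\|_Y\le\varepsilon^{-j}\|H\|_Y$, and the Taylor series converges in $Y$.

For $v=T(z)f$, (8) and (2) let us take $H$ to be a fixed multiple of $G_{|z_0|}f$. The coefficients are linear in $f$, so Lemma 2 shows that $T:\Sigma\to\mathcal L(X,Y)$ is holomorphic. This completes (ii).

From now on $u(z)=T(z)f$. Fix $t>0$. By the same domination, the observation applies to $z\mapsto S(t-z)Vu(z)$ near each $\tau\in(0,t)$, with $H$ a multiple of $G_tf$. So the integrand of (1) is continuous with values in $Y$. Its norm is $O(\tau^{-\kappa}+(t-\tau)^{-\kappa})$ by (4) and Lemma 2. The Bochner integral therefore exists. It agrees with the pointwise integral because $Y$ embeds continuously in $L^1_{\rm loc}$.

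### Step 3. The semigroup law

Fix $\tau>0$. Write (1) at time $t+\tau$ and split the integral at $\tau$. Since $k_t*k_\sigma=k_{t+\sigma}$, Fubini's theorem gives

$$
u(t+\tau)=S(t)u(\tau)+\int_0^tS(t-\sigma)Vu(\sigma+\tau)\,d\sigma .
$$

Thus $w(t)=u(t+\tau)-T(t)u(\tau)$ satisfies $w=Kw$ for $t>0$. By (8) and (3), $e^{-\omega t}w(t,x)$ is bounded. Since $G_t1$ is a positive constant, this says that $[w]_1<\infty$ on positive times. Then (7), with the constant function $1$ in place of $f$, forces $w=0$. This completes (i).

### Step 4. The generator

Cauchy's inequality on the disc $|z-t|\le t/2$ gives $\|tT'(t)\|_{\mathcal L(X)}\le Ce^{2\omega t}$.

Suppose $T(1)f=0$. Then $T(t)f=0$ for $t\ge1$, and hence for all $t>0$ by holomorphy. By (i), $S(t)f\to0$ in $X$ as $t\to0$. On the other hand, for $\varphi\in C_c(\mathbb R^N)$ the function $\Phi(y)=\int\varphi(x+y)f(dx)$ is bounded and continuous. Since $\int k_1=1$,

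$$
\int\varphi\,S(t)f\,dx=\int k_1(y)\,\Phi(t^{1/\alpha}y)\,dy\longrightarrow\int\varphi(x)\,f(dx).
$$

Hence $f=0$, and the Fact gives (iii). The case $V=0$ provides the sectorial generator $-A_0^\mu$ of $S$ on every $X$.

### Step 5. The equation

Assume $p\le p_0$ and $\alpha\kappa=\ell_0/p_0\le\ell/p$. We claim that

$$
\|VG_tf\|_{p,\ell}\le C\|V\|\,t^{-\kappa}\|f\|_X . \tag{9}
$$

If $p=\infty$, then $V\in L^\infty$ and $\kappa=0$, so (9) is clear. Otherwise normalize $\|V\|=\|f\|_X=1$. Put $h=G_tf$ and $r=t^{1/\alpha}$, and let $B$ be any ball, of radius $R$. Hölder's inequality gives $\langle|V|^p\rangle_B^{1/p}\le R^{-\alpha\kappa}$.

If $R\le r$, then (3) gives

$$
\langle|Vh|^p\rangle_B^{1/p}\le CR^{-\alpha\kappa}r^{-\ell/p}\le Cr^{-\alpha\kappa}R^{-\ell/p}.
$$

If $R>r$, use $h(x)^p\le C^p\langle h^p\rangle_{B(x,r)}$, which follows from (2). Tonelli's theorem and Lemma 2 give

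$$
\int_B|Vh|^p\le C^p\int_{2B}h(y)^p\,\langle|V|^p\rangle_{B(y,r)}\,dy\le C^pr^{-\alpha\kappa p}R^{-\ell}|B| .
$$

Since $r^{-\alpha\kappa}=t^{-\kappa}$, this proves (9).

For large $\lambda$ let $v=(\lambda+L)^{-1}f=\int_0^\infty e^{-\lambda t}u(t)\,dt$. By (8), (9) and Minkowski's inequality,

$$
\|Vv\|_X\le C\|V\|(\lambda-\omega)^{\kappa-1}\|f\|_X\le\tfrac12\|f\|_X .
$$

Take the Laplace transform of (1). By Step 1, the corresponding integrals of absolute values are at most $C\int_0^\infty e^{-(\lambda-\omega)t}G_tf(x)\,dt$. This is finite almost everywhere by Lemma 2, so Fubini's theorem applies. It gives $v=(\lambda+A_0^\mu)^{-1}(f+Vv)$, that is,

$$
(\lambda+L)^{-1}=(\lambda+A_0^\mu)^{-1}\big(I+V(\lambda+L)^{-1}\big).
$$

(This standard factorization is also used in [1].) The last factor is invertible on $X$, so the two resolvents have the same range. Thus $D(L)=D(A_0^\mu)$. Finally,

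$$
(\lambda+A_0^\mu)v=f+Vv=(\lambda+L)v+Vv ,
$$

so $L=A_0^\mu-V$. Since $u_t=-Lu$, this proves (iv). ∎

## 4. Several potentials and continuous dependence

The companion results [1, Theorems 7.4, 7.5 and 7.7] follow from the same estimate, again on the whole scale.

**Corollary.** *Let $V=V_1+\dots+V_n$, with $V_i\in M^{p_i,\ell_i}$ and $\kappa_i=\ell_i/(\alpha p_i)<1$. Write $\|V_i\|=\|V_i\|_{p_i,\ell_i}$.*

**(a)** *The Theorem holds with $\omega=c\sum_i\|V_i\|^{1/(1-\kappa_i)}$, with $\sum_i\|V_i\|t^{1-\kappa_i}$ in place of $\|V\|t^{1-\kappa}$, and with the hypotheses of (iv) imposed for each $i$. The constants now depend on $n$ and the $\kappa_i$.*

**(b)** *Let $\tilde V=\sum_i\tilde V_i$ be another such sum with the same exponents, and suppose $\|V_i\|,\|\tilde V_i\|\le\rho$ for some $\rho>0$. There are $C',\omega'$, depending also on $\rho$, such that for every $X$ and every target $Y$,*

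$$
\|T_V(t)f-T_{\tilde V}(t)\tilde f\|_Y\le C'e^{\omega't}t^{-d}\Big(\|f-\tilde f\|_X+\|f\|_X\sum_i\|V_i-\tilde V_i\|\Big).
$$

*Proof.* (a) We have $K_V=\sum_iK_{V_i}$. For $c$ large, (6) gives $[K_{V_i}u]_f\le[u]_f/(2n)$, so (7) holds. The rest of the proof is unchanged, with (4), (6) and (9) summed over $i$.

(b) Define $[\,\cdot\,]_f$ using $\omega'=c\sum_i\rho^{1/(1-\kappa_i)}$, so that (7) holds for both potentials. Let $u=T_Vf$ and $\tilde u=T_{\tilde V}f$. Then $[u]_f,[\tilde u]_f\le C$ and

$$
u-\tilde u=K_V(u-\tilde u)+K_{V-\tilde V}\,\tilde u .
$$

By (6) and (7), $[u-\tilde u]_f\le C'\sum_i\|V_i-\tilde V_i\|$. Apply Lemma 2, and estimate the remaining term $T_{\tilde V}(t)(f-\tilde f)$ by (a). ∎
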